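\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{Question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{span}
\numberwithin{equation}{section}

\begin{document}
\title{The critical H\"older exponent of the inverse Klain map}
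\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loss of derivatives of the inverse Klain map is determined in every dimension and every degree. For an explicit number $s(n,i)$, the values of an even valuation of degree $i$ on $\RR^n$ are controlled by the $C^s$ norm of its Klain function if $s>s(n,i)$. If $s<s(n,i)$, this fails at a typical centrally symmetric convex body. As applications, the smoothness needed for a function to be a Klain function is found, and the maximal order of the generating distribution of a centrally symmetric convex body is shown to be $\lfloor n/2\rfloor$ for $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

A basic theorem of Klain \cite{Kl} says that an even, translation-invariant, continuous valuation of degree $i$ is determined by its values on $i$-dimensional convex bodies. Let $\Val_i^+$ be the Banach space of these valuations on $\RR^n$, with the norm $\|\phi\|=\sup\{|\phi(K)|:K\subset B^n\}$. On a subspace $E\in\Gr_i$ the valuation $\phi$ is a multiple $\Kl_\phi(E)\vol_i$ of the volume. Klain's theorem is the injectivity of the resulting map $\Kl\colon\Val_i^+\to C(\Gr_i)$.

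Parapatits and Wannerer \cite{PW} studied the stability of this determination. They proved that a centrally symmetric body $K$ satisfies $|\phi(K)|\leq C\|\Kl_\phi\|$ for all $\phi$, with the supremum norm on the right, exactly when its $i$-th projection function is the cosine transform of a signed measure. They deduced that the inverse Klain map is continuous for $i=n-1$ and discontinuous for $0<i<n-1$. At the other end of the scale, Alesker and Bernstein \cite{AB} proved that on smooth valuations the inverse is continuous in the $C^\infty$ topologies. Thus finitely many derivatives of $\Kl_\phi$ control $\phi$, and one would like to know how many.

\begin{Question}[Regularity of the inverse Klain map]
For which $s\geq0$ does every convex body $K$ admit a constant $C$ such that
\begin{equation}\label{question}
|\phi(K)|\leq C\|\Kl_\phi\|_{C^s}
\end{equation}
for all $\phi\in\Val_i^+$ whose Klain function lies in the H\"older space $C^s(\Gr_i)$?
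\end{Question}

For $i=1$ this is a question about the spherical cosine transform. Its Sobolev estimates (see Strichartz \cite{St} and Goodey and Weil \cite{GW}) provide explicit admissible values of $s$. To our knowledge, the threshold was not known for any pair $(n,i)$ with $0<i<n-1$. We determine it for all of them.

Put $q=n-i-1$. For $\alpha\in[0,1]^{i-1}$ let
\begin{equation}\label{defmu}
F_\alpha(y)=\sum_{j=1}^{i-1}\min\{\alpha_j,(2y-\alpha_j)_+\},\qquad
\mu=\min_{\alpha}\max_{0\leq y\leq1}\bigl(qy-F_\alpha(y)\bigr),
\end{equation}
and define
$$s(n,i)=q-\frac{q\,\mu}{2(q+1)}.$$

\begin{theorem*}
Let $0<i<n-1$.
\begin{itemize}
\item[(i)] If $s>s(n,i)$, there is a constant $C=C(n,s)$ such that $\|\phi\|\leq C\|\Kl_\phi\|_{C^s}$ for all $\phi\in\Val_i^+$ with $\Kl_\phi\in C^s$. In particular, \eqref{question} holds for every convex body, symmetric or not.
\item[(ii)] For all origin-symmetric convex bodies $K$ outside a meagre set, \eqref{question} fails for every $s<s(n,i)$, even among valuations with smooth Klain function.
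\end{itemize}
\end{theorem*}

Since $q/2<s(n,i)<q$, the discontinuity theorem of \cite{PW} follows from the case $s=0$ of (ii). We do not decide whether \eqref{question} holds at $s=s(n,i)$ itself.

The number $\mu$ is the value of a finite, piecewise linear problem. Lemma~\ref{values} evaluates it in closed form whenever $q$ is even, and also gives
$$s(n,i)=\frac{n(n-i-1)}{2(n-i)}\quad\text{for } i\leq\frac{n+1}3,\qquad\quad s(n,n-2)=1-\frac1{4\cdot3^{n-3}}.$$
The first values are the following.
$$\begin{array}{c|cccc}
 &i=1&i=2&i=3&i=4\\ \hline
n=3&3/4\\
n=4&4/3&11/12\\
n=5&15/8&5/3&35/36\\
n=6&12/5&9/4&11/6&107/108
\end{array}$$

The theorem tells us how much smoothness guarantees that a function is a Klain function. Let $\calC_i$ be the uniform closure of the image of the Klain map. Its decomposition under $SO(n)$ was found in \cite{AB}, and $\calC_1=C(\Gr_1)$.

\begin{corollary*}
Let $0<i<n-1$. If $s>s(n,i)$, every function in $\calC_i\cap C^s(\Gr_i)$ is the Klain function of an element of $\Val_i^+$. This is false if $s<s(n,i)$.
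\end{corollary*}

Weil \cite{We} showed that the support function of an origin-symmetric convex body is the cosine transform of a unique even distribution, its generating distribution. The bodies for which it has order zero are the generalized zonoids.

\begin{corollary*}
If $n\geq3$, the generating distribution of an origin-symmetric convex body in $\RR^n$ has order at most $\lfloor n/2\rfloor$. Equality holds outside a meagre set of bodies.
\end{corollary*}

To prove (i) we decompose $\phi$ according to frequency and $K$ according to the depth of its caps. The cells of this decomposition are an analytic version of the economic cap coverings of Ewald, Larman, and Rogers \cite{ELR} and B\'ar\'any and Larman \cite{BL}. We obtain them from the logarithmic Laplace transform of $K$, whose self-concordance underlies the entropic barrier of Bubeck and Eldan \cite{BE}. For (ii) we use support functions with ridges along random hypersurfaces. The moment argument in Lemma~\ref{sparse} is modelled on the method of local nondeterminism \cite{Be}. In both proofs $\alpha_j$ measures the strength of the $j$-th ridge and $y$ the size of a window in which the ridges are observed.

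\section{Definitions and Background}

Throughout, $0<i<n-1$ and
$$d=n-1,\qquad k=i-1,\qquad q=d-i,\qquad s_0=s(n,i).$$
The constants in $\lesssim$ and $\approx$, and those called $c$ or $C$, may depend on $n$, on fixed auxiliary functions, on the orders of derivatives and moments, and on the bounded part of $\RR^d$ in which we work. They never depend on a valuation, a body, or a scale. Symmetric matrices are identified with quadratic forms, their eigenvalues are listed in decreasing order, and $\sigma_m$ is the $m$-th elementary symmetric function of the eigenvalues. The $L^2$ Sobolev spaces are denoted by $H^r$. Our reference for convex bodies is \cite{Sch}.

\subsection{Valuation theory}

By McMullen \cite{Mc}, each $\phi\in\Val_i^+$ has a polarization $\bar\phi(K_1,\dots,K_i)$, which is symmetric and Minkowski linear in each argument. It is a linear combination of the values of $\phi$ at sums of the $K_j$. We identify a body $K$ with its support function $h_K$. Smooth $1$-homogeneous functions on $\RR^n\setminus\{0\}$ are linear combinations of support functions, so they may be inserted in $\bar\phi$ and in the mixed volume $V$.

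Let $\calM$ be the linear span of the valuations
\begin{equation}\label{mixed}
K\mapsto V(K[i],h_0,\dots,h_q),
\end{equation}
where the $h_j$ are smooth, even, and $1$-homogeneous. Alesker's theorem \cite{Al} states that $\Val_i^+$ has no nontrivial closed $GL(n)$-invariant subspace. Hence $\calM$ is dense in $\Val_i^+$. If $e_1,\dots,e_m$ are orthonormal with orthogonal complement $F$, then
\begin{equation}\label{projection}
V([0,e_1],\dots,[0,e_m],h_1,\dots,h_{n-m})=c\,V_F(h_1|_F,\dots,h_{n-m}|_F),
\end{equation}
where $V_F$ is the mixed volume in $F$ \cite[Theorem 5.3.1]{Sch}. In particular, elements of $\calM$ have smooth Klain functions.

The cosine transform on $S^{q+1}$ acts on spherical harmonics of even degree $m$ by a multiplier of modulus $\approx(1+m)^{-2-q/2}$, see \cite[Section 3.4]{Gr}. So the even part of a smooth function $h$ equals $\int h_{[-v,v]}\,\rho(v)\,dv$ with $\|\rho\|_{L^2}\lesssim\|h\|_{H^{2+q/2}}$. Consequently,
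\begin{equation}\label{cosine}
|\psi(h)|\lesssim\|\Kl_\psi\|\,\|h\|_{H^{2+q/2}(S^{q+1})},\qquad\psi\in\Val_1^+(\RR^{q+2}).
\end{equation}

\subsection{Mixed volumes in an affine chart}

To a $1$-homogeneous function $h$ we associate the function $u(x)=h(x,1)$ on $\RR^d$. A function in $C_c^\infty(\RR^d)$ is identified with its $1$-homogeneous extension that vanishes for $x_n\leq0$.

The wedge product in both factors makes $\bigoplus_m\bigwedge^m\RR^d\otimes\bigwedge^m\RR^d$ a commutative algebra. Let $\calA^m$ be the complex span of the products of $m$ symmetric matrices. It is spanned by the elements $\nu^2:=\nu\otimes\nu$, where $\nu$ is a simple $m$-vector. The product of $d$ matrices is a scalar, $d!$ times their mixed discriminant. For smooth $h_j$ with $u_1\in C_c^\infty(\RR^d)$, the usual integral formula for the mixed volume becomes
\begin{equation}\label{chart}
V(h_1,\dots,h_n)=c\int_{\RR^d}u_1\,D^2u_2\cdots D^2u_n.
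\end{equation}
For smooth $S\colon\RR^d\to\calA^m$ put $\calD S=\sum_{j,j'}(e_j\otimes e_{j'})\,\partial_j\partial_{j'}S$. By the symmetry of third derivatives, $\calD(S\,D^2u)=(\calD S)\,D^2u$.

The \emph{kernel} of the valuation \eqref{mixed} is $\Gamma=c\,D^2v_0\cdots D^2v_q$, where $v_j=h_j(\cdot,1)$. Taking linear combinations, we obtain for each $\phi\in\calM$ a kernel $\Gamma$ with
\begin{equation}\label{kernel}
\bar\phi(f,u_1,\dots,u_k)=\int\Gamma\,f\,D^2u_1\cdots D^2u_k,\qquad f\in C_c^\infty(\RR^d).
\end{equation}
Since $\Gamma$ is in the image of $\calD$, integration by parts shows that \emph{for compactly supported $S\colon\RR^d\to\calA^k$ the integral $\int\Gamma S$ depends only on $\calD S$}.

Let $Tx=z+Px$ be an invertible affine map. Put $T^*S=(\bigwedge^mP^\top\otimes\bigwedge^mP^\top)\,S\circ T$. This operation is multiplicative and commutes with $\calD$. The linear map $\hat T(p,p_n)=(P^{-\top}p,\,p_n-z\cdot P^{-\top}p)$ satisfies $h_{\hat TK}(Tx,1)=h_K(x,1)$. Hence $\phi^T(K)=\phi(\hat TK)$ has the kernel $\Gamma^T=|\det P|^{-1}T^*\Gamma$. If $|z|$ and the singular values $a_1\leq\dots\leq a_d$ of $P$ are bounded, then
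\begin{equation}\label{affine}
\int\Gamma S=\int\Gamma^T\,T^*S,\qquad\quad\|\Kl_{\phi^T}\|\lesssim\frac{\|\Kl_\phi\|}{a_1\cdots a_i}.
\end{equation}
The inequality holds because $\hat T$ multiplies $i$-dimensional volumes by at most $C/(a_1\cdots a_i)$.

For $\eta\in C_c^\infty(\RR^d)$ and $\phi\in\Val_i^+$ put $\eta*\phi=\int\eta(z)\phi^{T_z}\,dz$, where $T_zx=x-z$. If $\phi\in\calM$, then $\eta*\phi$ satisfies \eqref{kernel} with $\eta*\Gamma$ in place of $\Gamma$. We write $\eta_\lambda=\lambda^d\eta(\lambda\,\cdot)$.

Finally, cutting off a fundamental solution of a high power $\Delta^N$ of the Laplacian, we fix a decomposition of the Dirac measure
\begin{equation}\label{parametrix}
\delta=\kappa^0+\Delta^N\kappa^1,\qquad\kappa^0\in C_c^\infty(B^d),\quad\kappa^1\in C_c^q(B^d),
\end{equation}
with $N\geq2$ and $\kappa^0,\kappa^1$ even.

\subsection{The exponent}

\begin{lemma}\label{values}
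We have $0<\mu\leq q$, and the minimum in \eqref{defmu} is attained in $[\mu/q,1]^k$. Moreover:
\begin{itemize}
\item[(a)] if $2k\leq q$, then $\mu=q-k$;
\item[(b)] if $q=1$, then $\mu=3^{-k}$;
\item[(c)] if $q=2p$ is even and $k=mp+r$ with $0\leq r<p$, then $\mu=2^{-m}(q-r)$.
\end{itemize}
\end{lemma}

\begin{proof}
The maximum in \eqref{defmu} is continuous in $\alpha$ and at most $q$. It is positive because $F_\alpha$ vanishes near $0$. Raising an entry $\alpha_j<\mu/q$ of a minimizer to $\mu/q$ does not decrease $F_\alpha(y)$ for $y\geq\mu/q$, while $qy\leq\mu$ for the remaining $y$. This proves the first sentence.

The function $qy-F_\alpha(y)$ is convex between consecutive points $\alpha_j/2$, so its maximum is attained at one of these points or at $1$. Evaluating there gives the upper bounds, with the following choices. In (a) take $\alpha_j=1$. In (b) take $\alpha_j=2\cdot3^{-j}$. In (c) take $p$ copies of each of $1,\frac12,\dots,2^{1-m}$ and $r$ copies of $2^{-m}$.

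The lower bound in (a) comes from $y=1$. In (b), order a minimizer decreasingly and put $\beta_j=\mu+\sum_{l>j}\alpha_l$. The point $y=\alpha_j/2$ gives $\alpha_j\leq2\beta_j$, so $\beta_{j-1}\leq3\beta_j$. The point $y=1$ then gives $1\leq\beta_0\leq3^k\mu$.

In (c), average over $y$, giving weight $2^{-m}$ to $y=1$ and weight $2^{l-1-m}$ to $y=2^{-l}$ for $1\leq l\leq m$. The average of $qy$ is $2^{-m}(q+mp)$. The average of $\min\{\alpha_j,(2y-\alpha_j)_+\}$ equals $2^{-m}$ for $\alpha_j=1,\frac12,\dots,2^{-m}$, is affine between these points, and is at most $\alpha_j$. Thus $\mu\geq2^{-m}(q+mp-k)$.
\end{proof}

\section{Estimates on ellipsoids}

In this section $\phi\in\calM$ has kernel $\Gamma$ and $\|\Kl_\phi\|\leq1$. We derive from \eqref{cosine} several bounds for $\int\Gamma S$.

\begin{lemma}\label{basic}
Let $f$ and $S$ be smooth and supported in a fixed ball.
\begin{itemize}
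\item[(a)] If $\Sigma\subset\RR^d$ is a $(q+1)$-flat and $\nu$ a unit simple $k$-vector orthogonal to it, then $|\int_\Sigma f\,\Gamma\nu^2|\lesssim\|f\|_{H^{2+q/2}(\Sigma)}$.
\item[(b)] If $S$ has values in $\calA^k$, then $|\int\Gamma S|\lesssim\|S\|_{L^1}+\|\calD S\|_{H^{q/2}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{affine} we may assume that $\Sigma=\lin(e_{k+1},\dots,e_d)$. On the $(q+2)$-dimensional space $\lin(e_{k+1},\dots,e_n)$ consider
$$\psi(K)=\bar\phi(K,[0,e_1],\dots,[0,e_k]).$$
This is an even valuation of degree one with $\|\Kl_\psi\|\leq1$. By \eqref{projection} and \eqref{chart}, $\psi(f)=c\int_\Sigma f\,\Gamma\nu^2$. Now apply \eqref{cosine}.

(b) Expand in a basis of $\calA^k$ consisting of elements $\nu^2$ and integrate (a) over parallel flats. This gives $|\int\Gamma S'|\lesssim\|S'\|_{H^{2+q/2}}$ for all smooth $S'$ supported in a fixed ball.

Let $\Pi_\xi$ be the projection of $\calA^k$ induced by the orthogonal projection onto $\xi^\perp$. Then $|\xi|^4\Pi_\xi$ is polynomial in $\xi$. For $B\in\calA^k$ we have $\xi^2\,\Pi_\xi B=\xi^2B$ and $|\xi^2B|=|\xi|^2|\Pi_\xi B|$. Define $S'$ by its Fourier transform
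$$\widehat{S'}=\widehat{\kappa^0}\,\widehat S+(1-\widehat{\kappa^0})\,\Pi_\xi\widehat S.$$
By \eqref{parametrix}, $S'$ is smooth and supported in a fixed ball. Since $\widehat{\calD S}=-\xi^2\widehat S$, we have $\calD S'=\calD S$ and $\|S'\|_{H^{2+q/2}}\lesssim\|S\|_{L^1}+\|\calD S\|_{H^{q/2}}$. As $\int\Gamma S=\int\Gamma S'$, the claim follows.
\end{proof}

Fix $\eta\in C_c^\infty(\RR^d)$ and put $\Gamma_\lambda=\eta_\lambda*\Gamma$ for $\lambda\geq2$. Let $G\geq I$ have eigenvalues $A_j$, let $0<\tau\leq1$, and let $z$ lie in a fixed ball. Set
$$b=\sqrt\tau,\qquad\calE=z+\{v:G(v)\leq\tau\},\qquad Tx=z+bG^{-1/2}x.$$
The semi-axes $a_j=bA_j^{-1/2}$ of $\calE$ satisfy
\begin{equation}\label{axes}
\frac{\tau^i}{a_1\cdots a_i}\leq b^i(\det G)^{1/2}\approx b^{-q}|\calE|\det G.
\end{equation}
Apply \eqref{affine} and Lemma~\ref{basic}(b) to each of the translates of $\Gamma$ which make up $\Gamma_\lambda$. For $S$ supported in a bounded dilate of $\calE$ we obtain
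\begin{equation}\label{atom}
\Bigl|\int\Gamma_\lambda S\Bigr|\lesssim b^{-q}|\calE|\det G\cdot\tau^{-i}\bigl(\|T^*S\|_{L^1}+\|T^*\calD S\|_{H^{q/2}}\bigr).
\end{equation}

The next lemma exploits that $\Gamma_\lambda$ does not see distances below $1/\lambda$. Put
$$R=\{v:G(v)+\lambda^2\tau|v|^2\leq\tau\},\qquad\langle f\rangle(x)=\frac1{|R|}\int_{x+R}f,\qquad\|f\|_*^2=\frac1{|\calE|}\int\langle f\rangle^2.$$
For a positive definite $Q$ and $B\in\calA^m$ let $|B|_Q=|(\bigwedge^mQ^{-1/2}\otimes\bigwedge^mQ^{-1/2})B|$. Diagonalizing $Q^{-1/2}MQ^{-1/2}$ shows that
\begin{equation}\label{product}
|B_1\cdots B_m|_Q\lesssim\sigma_m(Q^{-1/2}MQ^{-1/2})\qquad\text{if }-M\leq B_j\leq M\text{ for all }j.
\end{equation}

\begin{lemma}\label{local}
If $\lambda b\geq1$ and $S\colon\RR^d\to\calA^k$ is smooth and supported in $\calE$, then
\begin{align}
\Bigl|\int\Gamma_\lambda S\Bigr|&\lesssim(\lambda/b)^{q/2}\,|\calE|\det G\;\bigl\|\tau^{-1}|S|_G+|\calD S|_G\bigr\|_*,\label{first}\\
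\Bigl|\int\Gamma_\lambda S\Bigr|&\lesssim\lambda^2(\lambda/b)^{q/2}\,|\calE|(\det G)^{1/2}\;\bigl\||S|_{G^{1/2}}\bigr\|_*.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Push \eqref{parametrix} forward by a linear map taking $B^d$ to $R$. This map has norm at most $1/\lambda$. We get $\eta_\lambda=\kappa_R^0*\eta_\lambda+\kappa^1_R*\eta'_\lambda$, where $\kappa_R^0,\kappa_R^1$ are supported in $R$ and bounded by $C/|R|$, and $\eta'$ ranges in a bounded subset of $C_c^\infty$. It therefore suffices to estimate $\int\Gamma_\lambda\,(\kappa_R*S)$ for $\kappa=\kappa^0,\kappa^1$. The function $\kappa_R*S$ is supported in the doubled ellipsoid $2\calE$.

In the coordinates given by $T$, the semi-axes of $R$ are at least $1/(2\lambda b)$. So each derivative that falls on $\kappa_R$ costs a factor $O(\lambda b)$. Interpolation between $L^2$ and $H^q$ gives
$$\|T^*(\kappa_R*\calD S)\|_{H^{q/2}}\lesssim(\lambda b)^{q/2}\tau^i\,\bigl\||\calD S|_G\bigr\|_*.$$
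Also $\|T^*(\kappa_R*S)\|_{L^1}\lesssim\tau^k\||S|_G\|_*$. Thus \eqref{first} follows from \eqref{atom}.

For \eqref{second} we first show that, with $\Sigma$ and $\nu$ as in Lemma~\ref{basic}(a),
\begin{equation}\label{morrey}
\int_{\Sigma\cap(z+2bB^d)}|\Gamma_\lambda\nu^2|^2\lesssim\lambda^{4+q}b.
\end{equation}
The dilation $x\mapsto z+bx$ turns $\Gamma$ into the kernel $b^{2q+2-d}\,\Gamma(z+b\,\cdot)$ of a valuation with Klain function $O(b^{-i})$. By Lemma~\ref{basic}(a), the function $\Gamma_\lambda(z+b\,\cdot)\nu^2$ on the rescaled flat, multiplied by a fixed cutoff, has $H^{-2-q/2}$ norm $O(b^{-q-2})$. Letting derivatives fall on $\eta_\lambda$, we see that its $H^{m-2-q/2}$ norm is $O((\lambda b)^mb^{-q-2})$ for each integer $m\geq0$. By interpolation its $L^2$ norm is $O((\lambda b)^{2+q/2}b^{-q-2})$, which gives \eqref{morrey}.

Let $e_j$ be an orthonormal eigenbasis of $G$ and put $[j,j']=\frac12(e_j\otimes e_{j'}+e_{j'}\otimes e_j)$. Polarizing $\xi^2\xi^2=0$ gives $2[j,j'][j,j'']=-[j,j][j',j'']$. Hence a monomial in which two factors share an index either vanishes or is a multiple of one with more diagonal factors. So $\calA^k$ is spanned by the elements
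$$B=\prod_{p=1}^k(A_{j_p}A_{j_p'})^{1/4}\,[j_p,j_p'],\qquad j_p\leq j'_p,$$
with pairwise disjoint sets $\{j_p,j_p'\}$. In the coordinates defining $|\cdot|_{G^{1/2}}$ they form a fixed spanning set. Therefore $|\Gamma_\lambda B'|\lesssim|B'|_{G^{1/2}}\sum_B|\Gamma_\lambda B|$ for all $B'\in\calA^k$.

The product $\prod_p[j_p,j_p']$ is a bounded combination of elements $\nu^2$, where $\nu$ is the wedge product of orthonormal vectors of the form $e_{j_p}$ or $(e_{j_p}\pm e_{j_p'})/\sqrt2$. The projection of $2\calE$ to their span has volume $\lesssim\prod_pbA_{j_p'}^{-1/2}$. Integrate \eqref{morrey} over this projection. Since the $j_p$ are distinct, \eqref{axes} yields
$$\int_{2\calE}|\Gamma_\lambda B|^2\lesssim\lambda^{4+q}b^{i}\prod_pA_{j_p}^{1/2}\lesssim\lambda^{4+q}b^{-q}|\calE|\det G.$$
As $|\kappa_R*S|_{G^{1/2}}\lesssim\langle|S|_{G^{1/2}}\rangle$, the Cauchy--Schwarz inequality gives \eqref{second}.
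\end{proof}

\section{Caps of convex bodies}

Let $K$ be a convex body with $B^n\subset K\subset(n+3)B^n$, and let $u=h_K(\cdot,1)$. For $0<t\leq1$ define
$$\Lambda(\xi)=\log\int_Ke^{\xi\cdot p}\,dp,\qquad u_t(x)=t\,\Lambda\bigl((x,1)/t\bigr),\qquad H_t=D^2u_t.$$
The functions $u_t$ are smooth and convex. A dot denotes differentiation in $t$.

\begin{lemma}\label{smoothing}
The following estimates hold.
\begin{itemize}
\item[(a)] $|\nabla u_t|\lesssim1$ and $H_t\lesssim I/t$. If $t\leq\tau$, then $(t/\tau)H_\tau\lesssim H_t\lesssim(\tau/t)H_\tau$.
\item[(b)] $|\partial_v^mu_t|\lesssim t(H_t(v)/t)^{m/2}$ for $m\geq2$, and $|\partial_v^m\dot u_t|\lesssim(H_t(v)/t)^{m/2}$ for $m\geq1$.
\item[(c)] On bounded sets, $|\dot u_t|\lesssim\log(3/t)$ and $|u_t-u|\lesssim t\log(3/t)$.
\item[(d)] There is $c>0$ such that $H_t(x)(v)\leq ct$ implies $\frac12H_t(x)\leq H_t(x+v)\leq2H_t(x)$.
\end{itemize}
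\end{lemma}

\begin{proof}
Let $C_\xi=\{p\in K:\xi\cdot p\geq h_K(\xi)-1\}$, and let $w_\xi(v)$ be the oscillation of $p\mapsto v\cdot p$ on this cap. Choose $p_0\in K$ with $\xi\cdot p_0=h_K(\xi)$. For $r\geq1$, convexity gives
\begin{equation}\label{caps}
C_\xi\subset C_{\xi/r}\subset p_0+r(C_\xi-p_0).
\end{equation}
Summing over the layers $C_{\xi/(r+1)}\setminus C_{\xi/r}$ we find $\Lambda(\xi)=h_K(\xi)+\log|C_\xi|+O(1)$. In the same way, the probability measure on $K$ with density proportional to $e^{\xi\cdot p}$ satisfies $\EE|v\cdot(p-p_0)|^m\lesssim w_\xi(v)^m$. It dominates a fixed multiple of the uniform distribution on $C_\xi$, so the variance of $v\cdot p$ is $\gtrsim w_\xi(v)^2$. The derivatives of $\Lambda$ are the cumulants of this measure. Hence $\nabla\Lambda\in K$ and
\begin{equation}\label{cumulants}
D^2\Lambda(\xi)(v,v)\approx w_\xi(v)^2,\qquad|D^m\Lambda(\xi)(v_1,\dots,v_m)|\lesssim\prod_jw_\xi(v_j)\quad(m\geq2).
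\end{equation}

Take $\xi=(x,1)/t$. Then $tH_t(v)\approx w_\xi(v)^2$, so (a) follows from \eqref{caps}. Part (b) follows from \eqref{cumulants}, because $\dot u_t=\Lambda(\xi)-\xi\cdot\nabla\Lambda(\xi)$ and $w_\xi(\xi)\leq1$. For (c), note that $\xi\cdot\nabla\Lambda(\xi)=h_K(\xi)+O(1)$ and that $|\xi|^{-n}\lesssim|C_\xi|\lesssim1$ by \eqref{caps}.

Finally, $g(r)=H_t(x+rv)(v)/t$ satisfies $|g'|\lesssim g^{3/2}$. If $g(0)\leq c$ with $c$ small, then $g\leq2c$ on $[0,1]$. Since $|\frac d{dr}\log H_t(x+rv)(v')|\lesssim g^{1/2}$ for each $v'\neq0$, we obtain (d).
\end{proof}

It will be important to have a family that is monotone in $t$. We therefore put
$$U_t(x)=\frac{|x|^2}2+\int_t^1u_r(x)\,\frac{dr}r,\qquad G_t=D^2U_t,\qquad\ell=\log(3/t).$$
By Lemma~\ref{smoothing}(a),
\begin{equation}\label{monotone}
G_1=I,\qquad H_t\lesssim G_t,\qquad G_\tau\leq G_t\lesssim(\tau/t)\,G_\tau\quad(t\leq\tau\leq1).
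\end{equation}
The map $\nabla U_t$ is injective, and it is $O(\ell)$ on each fixed ball $B_0$. Thus
\begin{equation}\label{mass}
\int_{B_0}\det G_t\lesssim\ell^d.
\end{equation}
By \eqref{monotone} and Lemma~\ref{smoothing}(d), there is $0<c_0<1$ such that $G_t(z)(v)\leq4c_0t$ implies $\frac12G_t(z)\leq G_t(z+v)\leq2G_t(z)$. We call
$$\calE_t(z)=z+\{v:G_t(z)(v)<c_0t\}$$
a \emph{$t$-cell}. For $r\geq t$ we have $\calE_t(z)\subset\calE_r(z)$, so $G_r$ is constant on a $t$-cell up to bounded factors.

In H\"ormander's terminology, the metric $G_t/(c_0t)$ is slowly varying. By \cite[Lemma 1.4.9 and Theorem 1.4.10]{Ho}, such a metric admits a covering of bounded multiplicity by its unit balls, here the $t$-cells, with a subordinate partition of unity whose members $f$ satisfy
\begin{equation}\label{regular}
|\partial_v^mf|\lesssim(G_t(v)/t)^{m/2}
\end{equation}
for all $m\geq0$. For $\lambda\geq0$ the forms $M_r=G_r+\lambda^2rI$ also vary slowly. So there are coverings of bounded multiplicity by the sets
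$$R_r(z)=z+\{v:M_r(z)(v)<c_0r\}.$$

\begin{lemma}\label{minors}
If $t\leq r'\leq r\leq1$ and $0\leq m\leq d$, then
$$\int_{R_r(z)}\sigma_m(M_{r'})\lesssim\ell^{2m}|R_r(z)|\,\sigma_m(M_r(z)).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{smoothing}(c), $U_{r'}=U_r+\log(r/r')u_r+O(r\ell^2)$. On the doubled ellipsoid $2R_r(z)$, the Hessians of $U_r$, $u_r$, and $\lambda^2r'|x|^2/2$ are $\lesssim M_r(z)$. So after subtraction of an affine function, the convex function $U=U_{r'}+\lambda^2r'|x|^2/2$ is $O(r\ell^2)$ there.

Use the principal axes of $R_r(z)$ as coordinates, and let $a_j$ be its semi-axes. By convexity, $|\partial_jU|\lesssim r\ell^2/a_j$ on $R_r(z)$. A principal minor of $D^2U=M_{r'}$ with index set $J$ is the Jacobian of the injective map $(x_j)_{j\in J}\mapsto(\partial_jU)_{j\in J}$. Its integral is therefore $\lesssim|R_r(z)|\prod_{j\in J}(r\ell^2/a_j^2)$. Sum over $|J|=m$.
\end{proof}

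\begin{lemma}\label{density}
Let $1\geq\tau\geq\rho_1\geq\dots\geq\rho_m\geq t$, where $m\leq d$. Let $\beta_j(x)$ be the $j$-th eigenvalue of $M_{\rho_j}(x)$. Then
$$\int_{R_\tau(z)}\frac{\sigma_m(M_t)}{\beta_1\cdots\beta_m}\lesssim\ell^C|R_\tau(z)|.$$
\end{lemma}

\begin{proof}
Put $\rho_{m+1}=t$ and $X_m=R_\tau(z)$. Given $X_j$, take a covering of bounded multiplicity by sets $R_{\rho_j}(z')$, and let $X_{j-1}$ be the union of those that meet $X_j$. On each of them $\beta_1,\dots,\beta_j$ are constant up to bounded factors. Moreover, $\sigma_j(M_{\rho_j})\approx\beta_j\sigma_{j-1}(M_{\rho_j})$. Lemma~\ref{minors} therefore gives
$$\int_{X_j}\frac{\sigma_j(M_{\rho_{j+1}})}{\beta_1\cdots\beta_j}\lesssim\ell^{2j}\int_{X_{j-1}}\frac{\sigma_{j-1}(M_{\rho_j})}{\beta_1\cdots\beta_{j-1}}.$$
After $m$ steps we arrive at $\ell^C|X_0|$. Now $R_{\rho_j}(z')\subset R_\tau(z')$, and the forms $M_\tau$ at the centers of two intersecting sets $R_\tau(\cdot)$ are comparable. Hence $X_0$ lies in a bounded dilate of $R_\tau(z)$.
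\end{proof}

\section{Continuity above the critical exponent}

The main step is an estimate at a single frequency.

\begin{lemma}\label{frequency}
Fix $\chi,\eta\in C_c^\infty(\RR^d)$. Suppose that $h_K$ is smooth and $B^n\subset K\subset(n+3)B^n$. Then for all $\phi\in\Val_i^+$ and $\lambda\geq2$,
$$\bigl|\overline{\eta_\lambda*\phi}\,(\chi u,K,\dots,K)\bigr|\lesssim\lambda^{s_0}(\log\lambda)^C\,\|\Kl_\phi\|.$$
\end{lemma}

\begin{proof}
Both sides are continuous in $\phi$, so we may assume that $\phi\in\calM$ and $\|\Kl_\phi\|=1$. Put $u_0=u$ and
$$J(t)=\int\Gamma_\lambda\,\chi u_t\,(D^2u_t)^k.$$
We have to bound $J(0)$. Since $\int\Gamma_\lambda S$ depends only on $\calD S$, the $i$ functions in such an integral may be permuted. Thus $J(t)-J(0)$ is a sum of integrals over the support of $\chi$ whose integrands are bounded by a constant times $|\Gamma_\lambda||u_t-u|\det(I+D^2u+D^2u_t)$. As in \eqref{mass}, the determinant has bounded integral, so $J(t)\to J(0)$. By \eqref{atom}, $|J(1)|\lesssim1$. Moreover, $tJ'(t)=\int\Gamma_\lambda S_t$, where
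$$S_t=t\chi\dot u_t\,(D^2u_t)^k+k\,t\dot u_t\,D^2(\chi u_t)\,(D^2u_t)^{k-1}.$$

Let $t_*=\lambda^{\mu/(q+1)-2}$. We shall prove
\begin{align}
|tJ'(t)|&\lesssim\ell^C\,t^{-q/2}&&(0<t\leq1),\label{large}\\
|tJ'(t)|&\lesssim\ell^C\,\lambda^{q-\mu/2}(\lambda^2t)^{1/2}&&(0<t\leq t_*).\label{small}
\end{align}
At $t=t_*$ both bounds equal $\ell^C\lambda^{s_0}$. The lemma then follows by integration against $dt/t$.

\smallskip\noindent\emph{Step 1: single cells.}
Suppose that $\theta$ satisfies \eqref{regular} for all $m\geq0$. By Lemma~\ref{smoothing} and $G_t\geq I$, the form $S=\theta S_t$ is a sum of two terms $t\ell f\,D^2f_1\cdots D^2f_k$. Here $f$ satisfies \eqref{regular} for $m\geq0$, and each $f_j/t$ satisfies it for $m\geq2$. In particular, \eqref{product} gives
\begin{equation}\label{pointwise}
|S|_Q\lesssim t\ell\,\sigma_k(Q^{-1/2}G_tQ^{-1/2}),\qquad|\calD S|_Q\lesssim\ell\,\sigma_i(Q^{-1/2}G_tQ^{-1/2}).
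\end{equation}

Let $\theta$ be the member of the partition of unity that belongs to $\calE_t(z)$. Apply \eqref{atom} with $\tau=t$ and $G=G_t(z)$. All derivatives of $T^*S$ are $O(\ell t^i)$, so
$$\Bigl|\int\Gamma_\lambda S\Bigr|\lesssim\ell\,t^{-q/2}\int_{\calE_t(z)}\det G_t.$$
Summing over the cells and using \eqref{mass}, we obtain \eqref{large}.

\smallskip\noindent\emph{Step 2: types of cells.}
Now let $t\leq t_*$, so that $\log\lambda\leq\ell$. Write $A_j(r,x)$ for the eigenvalues of $G_r(x)$ and put
$$W_j(x)=\max_{t\leq r\leq1}\min\{A_j(r,x),\lambda^2r\}.$$
By \eqref{monotone} we have $\lambda\gtrsim W_1(x)\geq\dots\geq W_d(x)\geq1$. Since $A_j(r,x)$ is continuous and decreasing in $r$, it takes the value $W_j(x)$ at $r=\max\{t,W_j(x)/\lambda^2\}$.

The \emph{type} $(W_1,\dots,W_d)$ of a cell $\calE_t(z)$ is obtained by rounding the numbers $W_j(z)$ down to powers of two. There are $O(\ell^d)$ types, so it suffices to treat one of them. Let $\Omega$ be the union of the cells of this type, and let $\theta_\Omega$ be the sum of the corresponding members of the partition of unity. By \eqref{monotone} and slow variation,
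\begin{equation}\label{type}
A_j(\tau_j,x)\approx W_j\quad\text{for }x\in\Omega,\qquad\text{where }\tau_j=\max\{t,W_j/\lambda^2\}.
\end{equation}

Put $\alpha_j=\min\{1,\log_\lambda W_j\}$ for $j\leq k$. By the definition of $\mu$, there is $y\in[0,1]$ with
\begin{equation}\label{choice}
qy-F_\alpha(y)\geq\mu.
\end{equation}
Set $b=\lambda^{y-1}$ and $\tau=b^2$. Since $y\geq\mu/q$, we have $\tau\geq t_*\geq t$.

We decompose once more, using the partition of unity at height $\tau$. Let $\theta$ be its member belonging to $\calE_\tau(z)$. Put
$$S=\theta\theta_\Omega S_t,\qquad X=\Omega\cap\calE_\tau(z),\qquad G=G_\tau(z).$$
We may assume $X\neq\emptyset$, and we use the notation $A_j$, $\calE$, $R$, $\|\cdot\|_*$ of Lemma~\ref{local}. Define
$$\rho_j=\min\{\tau,\tau_j\},\qquad Y_j=\max\{A_j,W_j\},\qquad Y=Y_1\cdots Y_d.$$
By \eqref{type} and monotonicity,
\begin{equation}\label{Y}
A_j(\rho_j,x)\approx Y_j\qquad(x\in X).
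\end{equation}

\smallskip\noindent\emph{Step 3: the density of $\det G_t$.}
We claim that
\begin{equation}\label{star}
\|1_X\det G_t\|_*^2\lesssim\ell^C\,Y\det G.
\end{equation}
Lemma~\ref{minors} with $\lambda=0$ gives $\int_X\det G_t\lesssim\ell^C|\calE|\det G$. So it suffices to show that $\langle1_X\det G_t\rangle\lesssim\ell^CY$ everywhere.

Let $m$ be the number of indices with $W_j>\lambda^2t$. For $j\leq m$ we have $\lambda^2\rho_j\leq W_j$, so the functions in Lemma~\ref{density} satisfy $\beta_j\approx Y_j$ on $X$. For $j>m$ we have $\rho_j=t$. By \eqref{Y},
$$\det G_t\lesssim Y\,\frac{\sigma_m(M_t)}{\beta_1\cdots\beta_m}\qquad\text{on }X.$$
Each set $X\cap(x+R)$ is covered by boundedly many sets $R_\tau(z')$ with $z'\in X$, and these have volume $\approx|R|$. Lemma~\ref{density} now proves \eqref{star}.

\smallskip\noindent\emph{Step 4: two matrix inequalities.}
Put $Z=\prod_{j\leq k}\min\{Y_j,A_j^{1/2}+\lambda b\}$. We claim that
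\begin{equation}\label{matrix}
\sigma_k(G^{-1/4}G_tG^{-1/4})\lesssim\frac ZY\det G_t\quad\text{on }X,\qquad\quad Z\lesssim\lambda^{F_\alpha(y)}(\det G)^{1/2}.
\end{equation}
For $x\in X$ consider
$$\bar G=G+\sum_{j=1}^d\min\{G_{\rho_j}(x),\lambda^2\rho_j\},$$
where the minimum is applied to each eigenvalue. Then $\bar G\lesssim G_t(x)$. The eigenvalues $\bar A_j$ of $\bar G$ satisfy $\bar A_j\gtrsim Y_j$: use the $j$-th summand if $\tau_j\leq\tau$, and $G$ otherwise. By \eqref{monotone} and the operator monotonicity of the square root,
$$\min\{G_{\rho_j}(x),\lambda^2\rho_j\}\leq\lambda\bigl(\rho_jG_{\rho_j}(x)\bigr)^{1/2}\lesssim\lambda b\,G^{1/2}.$$
So the $j$-th eigenvalue of $G^{-1/4}\bar GG^{-1/4}$ is $\lesssim A_j^{1/2}+\lambda b$. It is also at most $\bar A_j$, since $G\geq I$. Hence
$$\frac{\sigma_k(G^{-1/4}\bar GG^{-1/4})}{\det\bar G}\lesssim\prod_{j\leq k}\min\Bigl\{1,\frac{A_j^{1/2}+\lambda b}{\bar A_j}\Bigr\}\prod_{j>k}\frac1{\bar A_j}\lesssim\frac ZY.$$
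The left-hand side is a decreasing function of $\bar G$, because $\sigma_k(M)/\det M=\sigma_{d-k}(M^{-1})$. This proves the first inequality in \eqref{matrix}.

For the second, consider $\min\{Y_j,A_j^{1/2}+\lambda b\}/A_j^{1/2}$ with $j\leq k$. If $\tau_j>\tau$, then $A_j\gtrsim W_j>\lambda^2b^2$, and the quotient is bounded. If $\tau_j\leq\tau$, then $Y_j\approx W_j$, and \eqref{monotone} and \eqref{type} give $A_j\gtrsim W_j\tau_j/\tau\geq W_j^2/(\lambda b)^2$. Since also $A_j\geq1$, the quotient is
$$\lesssim1+\min\{W_j,\lambda^{2y}/W_j\}\approx\lambda^{\min\{\alpha_j,(2y-\alpha_j)_+\}}.$$
Multiplying over $j\leq k$ completes the proof of \eqref{matrix}.

\smallskip\noindent\emph{Step 5: conclusion.}
On $X$ we have $G_t\gtrsim G$. Thus \eqref{pointwise} and \eqref{matrix} give
$$\tau^{-1}|S|_G+|\calD S|_G\lesssim\ell\,1_X\frac{\det G_t}{\det G},\qquad|S|_{G^{1/2}}\lesssim t\ell\,\frac ZY\,1_X\det G_t.$$
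Insert these bounds and \eqref{star} in \eqref{first} and \eqref{second}. We obtain
$$\Bigl|\int\Gamma_\lambda S\Bigr|\lesssim\ell^C(\lambda/b)^{q/2}|\calE|\det G\cdot\min\Bigl\{\frac{Y^{1/2}}{(\det G)^{1/2}},\ \lambda^2t\,\frac Z{Y^{1/2}}\Bigr\}.$$
The minimum is at most the geometric mean of its two terms, in which $Y$ cancels. By \eqref{matrix} this mean is $\lesssim(\lambda^2t)^{1/2}\lambda^{F_\alpha(y)/2}$. Since $(\lambda/b)^{q/2}=\lambda^{q-qy/2}$, the choice \eqref{choice} yields
$$\Bigl|\int\Gamma_\lambda S\Bigr|\lesssim\ell^C\lambda^{q-\mu/2}(\lambda^2t)^{1/2}\int_{\calE_\tau(z)}\det G_\tau.$$
Summing over the $\tau$-cells by means of \eqref{mass}, and then over the types, proves \eqref{small}.
\end{proof}

\begin{theorem}\label{upper}
If $s>s(n,i)$, then $\|\phi\|\leq C(n,s)\|\Kl_\phi\|_{C^s}$ for all $\phi\in\Val_i^+$ with $\Kl_\phi\in C^s$.
\end{theorem}

\begin{proof}
For $K\subset B^n$, the polynomial $r\mapsto\phi(K+rB^n)$ is determined by its values at $r=2,\dots,i+2$. By this and the continuity of $\phi$, it suffices to bound $\phi(K)$ for the bodies in Lemma~\ref{frequency}. Apply to one argument of $\bar\phi(K,\dots,K)$ a fixed partition of unity on $S^{n-1}$ subordinate to open hemispheres. After rotations, it remains to bound $\bar\phi(\chi u,K,\dots,K)$ for a fixed $\chi\in C_c^\infty(\RR^d)$.

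Choose $\varphi\in C_c^\infty(\RR^d)$ with integral one and vanishing moments of orders $1,\dots,\lceil s\rceil$. Put $\eta=\varphi_2+\varphi$ and $\zeta=\varphi_2-\varphi$. Then $\eta_\lambda*\zeta_\lambda=\varphi_{2\lambda}*\varphi_{2\lambda}-\varphi_\lambda*\varphi_\lambda$. Hence, pointwise on convex bodies,
$$\phi=\varphi_2*(\varphi_2*\phi)+\sum_{\lambda=2,4,8,\dots}\eta_\lambda*(\zeta_\lambda*\phi).$$
The function $z\mapsto\Kl_{\phi^{T_z}}(E)$ is the product of $\Kl_\phi(\hat T_zE)$ and a smooth Jacobian. By Taylor's formula and the vanishing moments of $\zeta$, we have $\|\Kl_{\zeta_\lambda*\phi}\|\lesssim\lambda^{-s}\|\Kl_\phi\|_{C^s}$. Now apply Lemma~\ref{frequency} to each term. The resulting series $\sum_\lambda\lambda^{s_0-s}(\log\lambda)^C$ converges.
\end{proof}

\section{Discontinuity below the critical exponent}

In this section $\lambda$ is large and $\ell=\log\lambda$. We construct a random valuation that takes a value $\gtrsim\ell^{-i}$ in modulus on some symmetric body in $B^n$, although its Klain function is not much larger than $\lambda^{-s_0}$.

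By Lemma~\ref{values}, we can choose a minimizer $\alpha\in[\mu/q,1]^k$ in \eqref{defmu}. Put $\alpha_i=\mu/(q+1)$ and, for $1\leq j\leq i$,
$$w_j=1/\lceil\lambda^{1-\alpha_j}\rceil,\qquad t_j=w_j/\lambda.$$
Then $t_i^{q/2}\approx\lambda^{-s_0}$. With $2\varepsilon_0=\mu/q-\alpha_i>0$, we have $t_j\gtrsim\lambda^{2\varepsilon_0}t_i$ for $j\leq k$.

Fix a function in $C_c^\infty((0,1)^d)$ with values in $[0,1]$ which equals $1$ on a set of measure at least $1-1/(2i)$. For each $j$, divide $[0,1]^d$ into cubes $Q$ of side $w_j$ with centers $c_Q$. Let $\theta_j$ be the sum of the rescaled copies of this function on these cubes. On a cube $Q$ of the $j$-th subdivision put
$$f_j(x)=w_j^2\xi_{j,Q}+w_j\xi'_{j,Q}\cdot(x-c_Q)+g_j(x).$$
Here $g_i(x)=|x-c_Q|^2$, while for $j\leq k$
$$g_j(x)=\sum_r\sum_{z\in r\mathbb Z^d}\xi_{j,r,z}\,r^2\kappa\Bigl(\frac{x-z}r\Bigr).$$
The scale $r$ runs through those of the numbers $w_j,w_j/2,w_j/4,\dots$ that are at least $\sqrt{t_j}$. The function $\kappa\in C_c^\infty((-1,2)^d)$ equals $1$ on $[0,1]^d$.

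The variables $\xi_{j,r,z}$ and the vectors $(\xi_{j,Q},\xi'_{j,Q})\in\RR^{1+d}$ are all independent. The former are uniform on $[-1,1]$. The latter have a fixed smooth, compactly supported density that is positive on a sufficiently large ball. On each cube we have the deterministic bounds
\begin{equation}\label{fbounds}
|f_j|\lesssim w_j^2,\quad|\nabla f_j|\lesssim w_j,\quad|D^2f_j|\lesssim\ell,\quad|D^mf_j|\lesssim t_j^{1-m/2}\ \ (m\geq3).
\end{equation}
The last two remain valid when the formula for $f_j|_Q$ is used on all of $\RR^d$.

Write $\e(a)=\exp(\sqrt{-1}\,a)$. Fix a nonzero $\chi\in C_c^\infty((-1,1))$ with $\chi\geq0$. Its Fourier transform is entire, so there is a function
$$\omega(a)=\int\hat\omega(\beta)\,\e(\beta a)\,d\beta\qquad\text{with }\hat\omega\in C_c^\infty((1,2)),\quad\int\omega\chi=1.$$
Define
$$\gamma_0=\prod_{j\leq k}\theta_j\,\chi(f_j/t_j),\qquad\gamma=\gamma_0\,\theta_i\,\omega(f_i/t_i).$$
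By \eqref{fbounds}, $|D^m\gamma|\lesssim\lambda^m$.

For $f\in C_c^\infty(\RR^d)$ let $f^e$ be its even $1$-homogeneous extension. Fix $v\in C_c^\infty(\RR^d)$ equal to $|x|^2/2$ near $[0,1]^d$. Our valuation is
$$\phi(K)=V(K[i],\gamma^e,v^e[q]),$$
an element of $\calM$. If $E^\perp$ meets the hyperplane $x_n=1$ in the $q$-flat $\Sigma\times\{1\}$, then \eqref{projection} and \eqref{chart} give
\begin{equation}\label{radon}
\Kl_\phi(E)=c\,\bigl(1+\dist(0,\Sigma)^2\bigr)^{-1/2}\int_\Sigma\gamma.
\end{equation}
Otherwise $\Kl_\phi(E)=0$. In particular, $\|\Kl_\phi\|_{C^m}\lesssim\lambda^m$ for every integer $m\geq0$.

The function $\gamma_0$ vanishes outside the set
$$X=\{x\in[0,1]^d:|f_j(x)|\leq t_j\text{ for all }j\leq k\}.$$
We first show that flats meet $X$ in small sets.

\begin{lemma}\label{sparse}
For every $q$-flat $\Sigma$ and every integer $p\geq1$,
$$\EE\,\calH^q(\Sigma\cap X)^p\lesssim(\ell\lambda^{\mu-q})^p.$$
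\end{lemma}

\begin{proof}
The moment is the integral of $\PP(x_1,\dots,x_p\in X)$ over $(\Sigma\cap[0,1]^d)^p$. Let $\rho$ be the minimum of $1$ and the distances from $x_p$ to the other points. Suppose that $\rho=\lambda^{y-1}$ with $0\leq y\leq1$.

If $j\leq k$ and $\rho\geq C\sqrt{t_j}$, then some bump in $g_j$ of scale $r\approx\min\{\rho,w_j\}$ equals $1$ at $x_p$ and vanishes at the other points. Given all random variables except its coefficient, the probability that $|f_j(x_p)|\leq t_j$ is at most
$$t_j/r^2\lesssim\lambda^{-\min\{\alpha_j,(2y-\alpha_j)_+\}}.$$
If $\rho<C\sqrt{t_j}$, the right-hand side is $\approx1$ and bounds the probability trivially. The coefficients for different $j$ are independent, so
$$\PP(x_1,\dots,x_p\in X)\lesssim\lambda^{-F_\alpha(y)}\,\PP(x_1,\dots,x_{p-1}\in X).$$

Integrate over $x_p$. Each of the $O(\ell)$ dyadic ranges of $\rho$ contributes a factor $\lesssim\rho^q\lambda^{-F_\alpha(y)}\leq\lambda^{\mu-q}$. The points with $\rho<1/\lambda$ contribute $O(\lambda^{-q})$. Induction on $p$ completes the proof.
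\end{proof}

\begin{lemma}\label{smallklain}
For all $\varepsilon,N>0$, we have $\|\Kl_\phi\|\leq\lambda^{\varepsilon-s_0}$ with probability $1-O(\lambda^{-N})$.
\end{lemma}

\begin{proof}
Fix $\Sigma$ and condition on $f_1,\dots,f_k$. Then the integrals $I_Q=\int_{\Sigma\cap Q}\gamma$ over the cubes of side $w_i$ are independent. We claim that, for every $m$,
\begin{equation}\label{three}
|I_Q|\lesssim t_i^{q/2},\qquad|\EE I_Q|\lesssim\lambda^{-m},\qquad\EE|I_Q|^2\lesssim\lambda^{-q-\alpha_i}\,\calH^q(\Sigma\cap Q\cap X).
\end{equation}

The cube $Q$ meets boundedly many cubes of the other subdivisions. So $I_Q$ is a sum of boundedly many terms, in each of which every $f_j$ is given by a single formula. Expand $\chi$ and $\omega$ in Fourier integrals. Up to an error $O(\lambda^{-m})$, each term is a superposition, of bounded total mass, of integrals
$$\int_\Sigma a\,\e(\varphi),\qquad\varphi=\sum_{j\leq i}\beta_jf_j/t_j,\qquad1\leq\beta_i\leq2,\quad|\beta_j|\leq\lambda^{\varepsilon_0}\ \ (j\leq k).$$
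Here $a$ is compactly supported and $|D^ma|\lesssim w_i^{-m}\leq t_i^{-m/2}$. Rescale $\Sigma$ by $\sqrt{t_i}$. By \eqref{fbounds} and $t_j\gtrsim\lambda^{2\varepsilon_0}t_i$, the rescaled phase satisfies $D^2\varphi\geq I$ and has bounded derivatives of all orders $\geq2$. If $x_0$ is its critical point, then $|\nabla\varphi(x)|\geq|x-x_0|$. Integrating by parts $q+1$ times away from $x_0$ shows that the rescaled integral is $O(1)$. This is the first bound in \eqref{three}.

On $Q$ we have $f_i/t_i=\lambda w_i\xi_{i,Q}+\lambda\xi_{i,Q}'\cdot(x-c_Q)+g_i/t_i$. The characteristic function of $(\xi_{i,Q},\xi_{i,Q}')$ decays rapidly, and $\lambda w_i\approx\lambda^{\alpha_i}$. This gives the second bound. For $x,x'\in Q$ and $\beta,\beta'\in[1,2]$ we have
$$|x-x'|\lesssim|\beta(x-c_Q)-\beta'(x'-c_Q)|+w_i|\beta-\beta'|.$$
The same decay therefore gives
$$\bigl|\EE\,\e\bigl((\beta f_i(x)-\beta'f_i(x'))/t_i\bigr)\bigr|\lesssim(1+\lambda w_i|\beta-\beta'|)^{-2}(1+\lambda|x-x'|)^{-q-1}.$$
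Integrating in $\beta$ and $\beta'$, we obtain
$$\bigl|\EE\,\omega(f_i(x)/t_i)\,\overline{\omega(f_i(x')/t_i)}\bigr|\lesssim\lambda^{-\alpha_i}(1+\lambda|x-x'|)^{-q-1}.$$
Integration over $x,x'\in\Sigma\cap Q\cap X$ proves the third bound.

By Rosenthal's inequality \cite{Ro}, the $2p$-th moment of a sum of independent centered variables, each bounded by $M$, is at most a constant times $M^{2p}$ plus the $p$-th power of the total variance. Apply this conditionally, and then use Lemma~\ref{sparse}. Since $\mu-2q-\alpha_i=-2s_0$, we get
$$\EE\Bigl|\int_\Sigma\gamma\Bigr|^{2p}\lesssim\ell^p\lambda^{-2ps_0}.$$
The function $\Kl_\phi$ has Lipschitz constant $O(\lambda)$, so it suffices to bound it on a net of $\lambda^C$ points. The lemma follows from \eqref{radon} and Markov's inequality with $p$ large.
\end{proof}

\begin{lemma}\label{largevalue}
With probability at least $\lambda^{-C}$, there is an origin-symmetric convex body $K\subset B^n$ with $|\phi(K)|\gtrsim\ell^{-i}$.
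\end{lemma}

\begin{proof}
Choose $\Theta$ with $\Theta''=\chi$; it has bounded derivative. Put $u_j=\theta_jt_j\Theta(f_j/t_j)$ for $j\leq i$. By \eqref{fbounds}, $|u_j|\lesssim1$ and
\begin{equation}\label{hessian}
D^2u_j=\theta_j\,t_j^{-1}\chi(f_j/t_j)\,(\nabla f_j)^2+O(\ell).
\end{equation}
In particular $D^2u_j\geq-C\ell I$. So, with a larger $C$, the function $u_j^e+C\ell h_{B^n}$ is the support function of an origin-symmetric body of diameter $O(\ell)$. By polarization, the number
$$J=\bar\phi(u_1^e,\dots,u_i^e)=c\int\gamma\,D^2u_1\cdots D^2u_i\,I^q$$
satisfies $|J|\lesssim\ell^i\max|\phi(K)|$, the maximum being taken over origin-symmetric $K\subset B^n$. Since $|J|\leq\lambda^C$ always, it suffices to show that $|\EE J|\gtrsim1$.

Fix $x$ and condition on the functions $g_j$. The vectors $(f_j(x)/w_j^2,\nabla f_j(x)/w_j)$ are independent. Their densities $\pi_j$ arise from the fixed density by bounded shears and translations. They are therefore uniformly Lipschitz, supported in a fixed ball, and bounded below on the unit ball.

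Insert \eqref{hessian} in $J$, and note that $w_j^2/t_j=\lambda w_j\gtrsim\lambda^{\alpha_i}$. Both $\EE|\chi(f_j/t_j)|$ and $\EE|\omega(f_j/t_j)|$ are $O(t_j/w_j^2)$. Hence the terms containing a factor $O(\ell)$ have expectation $O(\ell\lambda^{-\alpha_i})$. We have $v_1^2\cdots v_i^2I^q=q!\,|v_1\wedge\dots\wedge v_i|^2$. So the expectation of the remaining term at $x$ is
$$c\prod_{j\leq i}\theta_j(x)^2\,\Bigl(\int\chi^2\Bigr)^k\int|v_1\wedge\dots\wedge v_i|^2\prod_{j\leq i}\pi_j(0,v_j)\,dv_j+O(\lambda^{-\alpha_i}).$$
The leading expression is nonnegative. It is $\gtrsim1$ on the set where all $\theta_j$ equal $1$, which has measure at least $\frac12$. Thus $|\EE J|\gtrsim1$.
\end{proof}

\begin{theorem}\label{lower}
For all origin-symmetric convex bodies $K$ outside a meagre set, and all $0\leq s<s(n,i)$,
$$\sup\{|\phi(K)|:\phi\in\calM,\ \|\Kl_\phi\|_{C^s}\leq1\}=\infty.$$
\end{theorem}

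\begin{proof}
Fix $s<s_0$. For large $\lambda$, the conclusions of Lemmas~\ref{smallklain} and~\ref{largevalue} hold simultaneously with positive probability. For such a $\phi$ and an integer $m>s$, interpolation gives
$$\|\Kl_\phi\|_{C^s}\lesssim\|\Kl_\phi\|^{1-s/m}\,\|\Kl_\phi\|_{C^m}^{s/m}\lesssim\lambda^{s-(s_0-\varepsilon)(1-s/m)}.$$
The exponent is negative if $\varepsilon$ is small and $m$ is large. Therefore no bound $|\phi(K)|\leq C\|\Kl_\phi\|_{C^s}$ holds uniformly for $\phi\in\calM$ and origin-symmetric $K\subset B^n$.

For each $N$, the origin-symmetric bodies for which the supremum in the theorem is at most $N$ form a closed set. Suppose that this set has an interior point $K_0$. Then there is $r_0>0$ such that it contains $K_0+rK$ for all origin-symmetric $K\subset B^n$ and $0\leq r\leq r_0$. But $\phi(K)$ is the coefficient of $r^i$ in the polynomial $\phi(K_0+rK)$, so a uniform bound would follow. The set is therefore nowhere dense. Take the union over all positive integers $N$ and all rational $s<s_0$.
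\end{proof}

The origin-symmetric convex bodies form a complete metric space, so the bodies of Theorem~\ref{lower} are dense in it. Theorems~\ref{upper} and~\ref{lower} together are the theorem of the introduction.

\section{The image of the Klain map and generating distributions}

\begin{corollary}
The image of $\Kl\colon\Val_i^+\to C(\Gr_i)$ contains $\calC_i\cap C^s(\Gr_i)$ if $s>s(n,i)$, and does not contain it if $s<s(n,i)$.
\end{corollary}

\begin{proof}
Let $s>s'>s_0$. By Theorem~\ref{upper} and the completeness of $\Val_i^+$, the Klain functions of class $C^{s'}$ form a closed subspace of $C^{s'}(\Gr_i)$. Let $f\in\calC_i\cap C^s$, and choose $\phi_m$ with $\Kl_{\phi_m}\to f$ uniformly. For a smooth function $\kappa$ on $SO(n)$, the convolutions $\kappa*\Kl_{\phi_m}$ are Klain functions and converge to $\kappa*f$ in $C^\infty$. Thus $\kappa*f$ is a Klain function. As $\kappa$ runs through an approximate identity, $\kappa*f\to f$ in $C^{s'}$. Hence $f$ is a Klain function.

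Conversely, suppose that the image contains the Banach space $\calC_i\cap C^s$. Since $\Kl$ is continuous and injective, its inverse on this space has closed graph, and so is bounded. By Theorem~\ref{lower}, $s\geq s_0$.
\end{proof}

\begin{corollary}
Let $n\geq3$. The generating distribution $\rho_K$ of an origin-symmetric convex body $K\subset\RR^n$ has order at most $\lfloor n/2\rfloor$, with equality for all $K$ outside a meagre set.
\end{corollary}

\begin{proof}
For a smooth even function $f$ on $S^{n-1}$, let $g$ be the smooth even function with cosine transform $f$. By definition, $\rho_K(f)=\int h_Kg$. As a function of $K$, this integral is an element of $\Val_1^+$ with Klain function $f/2$. By Klain's theorem, every element of $\Val_1^+$ with smooth Klain function arises in this way. The claim now follows from Theorems~\ref{upper} and~\ref{lower}, because
$$\Bigl\lfloor\frac n2\Bigr\rfloor-1<s(n,1)=\frac{n(n-2)}{2(n-1)}<\Bigl\lfloor\frac n2\Bigr\rfloor.$$
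\end{proof}

\end{document}
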